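\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{noitemsep,topsep=2pt}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\mathsf{val}^{\downarrow}}
\newcommand{\up}{\mathsf{val}^{\uparrow}}
\newcommand{\Pot}{\mathrm{Pot}}
\newcommand{\Tas}{\mathtt{Th}^{\mathrm{as}}}
\newcommand{\Ts}{\mathtt{Th}^{\mathrm{s}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{\Large All-Pay Bidding Games on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

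\begin{document}
\maketitle

\begin{abstract}
In an all-pay bidding game, two players with budgets repeatedly bid for the right to move a token on a graph, and both bids are paid. Avni, Jecker, and \v{Z}ikeli\'c solved mean-payoff all-pay games on strongly-connected graphs. On other graphs even the existence of a value was open, already for reachability objectives. We remove the connectivity assumption, for Richman bidding, poorman bidding, and all taxman mechanisms between them. We show that a one-round equation, with boundary values given by random-turn games, has a unique monotone left-continuous solution. Under Richman and taxman bidding, the value exists at every budget ratio and equals this solution at every positive ratio. Under poorman bidding the same holds outside a countable set of ratios, and the exception is real: we give a four-vertex game without a value. A condition on the cycles of the graph rules out the exception. It holds in the standard reachability setting, where we thus settle the existence of the value. We also determine, on every graph, the ratios needed to guarantee a given mean payoff surely and almost surely.
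\end{abstract}

\section{Background, Model, and Summary of Results}

A graph game produces an infinite path in a finite directed graph, and the path determines what one player, Min, pays the other, Max. In a \emph{bidding game} \cite{LLPSU99}, an auction decides who chooses each step. Under \emph{first-price} bidding only the winner pays, and mean-payoff games are solved on all graphs \cite{AHC19,AHI18,AHZ19}. Under \emph{all-pay} bidding the loser pays as well. This forces the players to randomize, and mean-payoff games were solved only on strongly-connected graphs \cite{AJZ21}. This paper treats the remaining graphs.

\subsection{Mechanisms, ratios, and values}

Let $\langle V,E\rangle$ be a finite directed graph in which every vertex $v$ has a nonempty set $N(v)$ of successors. A vertex is \emph{bottom} if it lies in a bottom strongly-connected component (BSCC), and \emph{transient} otherwise.

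Max has a budget $B$ and Min has a budget $C$. In each round they simultaneously choose \emph{actions}, each consisting of a bid and a successor of the current vertex. Max bids $x\in[0,B]$ and Min bids $y\in[0,C]$. The token moves to Max's successor if $x>y$, and to Min's otherwise. Thus Min wins ties, as in \cite{AJZ21}. The mechanism is specified by a tax rate $\tau\in[0,1]$. With $\kappa=1-\tau$, the new budgets are
\[
B'=B-x+\kappa y,\qquad C'=C-y+\kappa x .
\]
\emph{Richman} bidding is $\tau=0$, \emph{poorman} bidding is $\tau=1$, and \emph{taxman} bidding is $0<\tau<1$.

The \emph{ratio} is $r=B/(B+C)$, with $0/0=0$. The game is invariant under scaling, so a \emph{configuration} is a pair $(v,r)$, with budgets $r$ and $1-r$. The ratio after one round is
\[
\rho(r,x,y)=\frac{r-x+\kappa y}{1-\tau(x+y)},
\]
which is nonincreasing in $x$ and nondecreasing in $y$. If $a<b$, $x\le a$, and $y\le 1-b$, then
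\begin{equation}\label{eq:gap}
\rho(b,x,y)-\rho(a,x,y)=\frac{b-a}{1-\tau(x+y)}\ \ge\ b-a .
\end{equation}

A \emph{strategy} is a Borel map from histories to distributions over legal actions. It is \emph{pure} if it does not randomize. A \emph{payoff} is a bounded Borel function on infinite paths that is unaffected by deleting a finite prefix. Our main example is the \emph{mean payoff} $\liminf_n\frac1n\sum_{i<n}w(v_i)$, for weights $w:V\to\mathbb{Q}$.

\begin{definition}{\bf (Value).}
The lower and upper values at $(v,r)$ are $\lo(v,r)=\sup_f\inf_g\E[\text{payoff}]$ and $\up(v,r)=\inf_g\sup_f\E[\text{payoff}]$, where $f$ and $g$ range over the strategies of Max and Min. The \emph{value exists} if they are equal.
\end{definition}

A strategy of Max for ratio $a$ can be played unchanged at any ratio $b>a$: he is richer by $b-a$ throughout, and Min is poorer by the same amount. The dual holds for Min. Hence $\lo$ and $\up$ are nondecreasing in $r$. At ratio $0$, Min wins every round by bidding $0$, so both equal the infimum of the payoffs of the paths from $v$.

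\subsection{Strongly-connected games}

For a strongly-connected weighted graph $S$, let $m_S(p)$ be the mean-payoff value of the \emph{random-turn game} on $S$, in which Max is given each move independently with probability $p$. Define
\[
W_\tau(r)=\frac{1-\tau+\tau r}{1-\tau r}\in[0,\infty],\qquad
p(W)=\begin{cases}W/2&\text{if }W\le1,\\ 1-1/(2W)&\text{if }W\ge 1,\end{cases}
\]
and
\begin{equation}\label{eq:beta}
\beta_S(r)=m_S\big(p(W_\tau(r))\big).
\end{equation}
Avni, Jecker, and \v{Z}ikeli\'c \cite{AJZ21} proved for $\tau\in\{0,1\}$ that each player can guarantee $\beta_S(r)$ almost surely, up to an arbitrarily small error. They also found the best guarantee of pure strategies. The taxman formulas were announced there without proof, and we include a short proof in Sec.~\ref{sec:scc}.

They left general graphs open because the reachability problem was unsolved, including the existence of its value. On a general graph the two players usually cannot guarantee the same payoff almost surely. For example, the poorman game ``win twice in a row'' is won with probability $1/2$ on a whole interval of ratios \cite{AIT20}. We therefore study both the expected payoff and the guarantees of a single player.

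\subsection{The value on general graphs}

Our argument uses little about the payoff beyond a solution of the BSCCs.

\begin{definition}{\bf (Regular payoffs).}
A payoff is \emph{regular} if every BSCC $S$ has a left-continuous function $\beta_S:(0,1]\to\mathbb{R}$ such that the value at $(t,r)$ exists and equals $\beta_S(r)$ for all $t\in S$ and $r\in(0,1)$, and also for $r=1$ if $\tau<1$.
\end{definition}

The mean payoff is regular, with $\beta_S$ as in \eqref{eq:beta} (Prop.~\ref{prop:scc}). So are parity and reachability objectives (Sec.~\ref{sec:qual}).

Let $\cL$ be the set of bounded functions $V\times(0,1]\to\mathbb{R}$ that are nondecreasing and left-continuous in the ratio. A mixed action is \emph{simple} if it is a finite mixture of actions of the form ``bid uniformly in $I$ and propose $u$'', where $I$ is a nondegenerate closed interval with rational endpoints that lies strictly below the player's budget. Writing $(v',r')$ for the configuration after one round from $(v,r)$, put
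\[
TF(v,r)=\sup_{\text{simple actions of Max}}\ \ \inf_{\text{actions of Min}}\ \E\,F(v',r').
\]
For poorman bidding we need the following condition:
\begin{equation}\tag{$\star$}\label{eq:star}
\text{for every $v$, no path from $v$ has payoff above }\max\{\beta_S(1): S\text{ is a BSCC reachable from }v\}.
\end{equation}
For the mean payoff, it says that from every cycle one can reach a BSCC containing a cycle of at least the same mean weight.

\begin{theorem}\label{thm:main}
Consider an all-pay bidding game with a regular payoff on any finite graph, and any $\tau\in[0,1]$.
\begin{enumerate}[(i)]
\item There is exactly one $F\in\cL$ that equals $\beta_S$ on each BSCC $S$ and satisfies $F=TF$ at the transient vertices.
\item For all $v$ and $r\in(0,1)$, we have $F(v,r)\le\lo(v,r)\le\up(v,r)\le F(v,r+)$. In particular, the value exists for all but countably many ratios.
\item If $\tau<1$, or if $\tau=1$ and \eqref{eq:star} holds, then the value exists at every configuration, and it equals $F(v,r)$ for all $r\in(0,1]$.
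\end{enumerate}
\end{theorem}

The function $F$ does not depend on the weights of transient vertices. So, away from the jumps of $F$, neither player profits from keeping the token out of the BSCCs. This is least obvious under Richman bidding, where money never leaves the game and large bids can go back and forth forever.

One might hope to drop the condition in (iii). This is impossible.

\begin{theorem}\label{thm:novalue}
There is a mean-payoff all-pay poorman game with four vertices and weights in $\{0,1\}$ that, with equal budgets, has lower value $1/2$ and upper value $1$.
\end{theorem}

\subsection{Sure and almost-sure guarantees}

Fix a mean-payoff game and a level $c\in\mathbb{R}$. Let $\Tas(v)$ be the infimum of the ratios $r\in(0,1)$ such that, for every $\eps>0$, Max can guarantee payoff at least $c-\eps$ from $(v,r)$ almost surely. We set $\inf\emptyset=1$. Define $\Ts(v)$ in the same way for sure guarantees with pure strategies. At bottom vertices, both thresholds are read off from Prop.~\ref{prop:scc}.

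Call a vertex \emph{exposed} if it can reach a cycle of mean weight less than $c$. For $0\le\ell\le h\le1$, let
\begin{equation}\label{eq:Phi}
\Phi(\ell,h)=\min\Big\{\frac{Ph+A\ell}{P+A},\ \frac{\ell+P}{1+P}\Big\},\qquad P=1-\tau\ell,\quad A=\tau\max\{0,2h-1\}.
\end{equation}
For $\theta:V\to[0,1]$, write $\Phi_\theta(v)=\Phi\big(\min_{u\in N(v)}\theta(u),\max_{u\in N(v)}\theta(u)\big)$.

\begin{theorem}\label{thm:thresholds}
The following hold on every finite graph.
\begin{enumerate}[(i)]
\item For every $\tau$, the function $\Tas$ is the least $\theta:V\to[0,1]$ that agrees with $\Tas$ at bottom vertices and satisfies $\theta(v)=\Phi_\theta(v)$ at transient vertices.
\item For $\tau>0$, the function $\Ts$ is the least $\theta:V\to[0,1]$ that agrees with $\Ts$ at bottom vertices and satisfies $\theta(v)=\max\{1/2,\Phi_\theta(v)\}$ at exposed transient vertices and $\theta(v)=0$ at the other transient vertices.
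\item For $\tau=0$, let $Z_{-1}=\emptyset$. Let $Z_k$ be the set of $v$ such that every path from $v$ either has payoff at least $c$ or visits a vertex with a successor in $Z_{k-1}$. Then $\Ts(v)=1-2^{-k}$ for the least $k$ with $v\in Z_k$, and $\Ts(v)=1$ if there is no such $k$.
\end{enumerate}
\end{theorem}

\subsection{Qualitative objectives and computation}

In a \emph{parity} game the vertices carry priorities. The payoff is $1$ if the largest priority seen infinitely often is odd, and $0$ otherwise. In a \emph{reachability} game there are absorbing targets $t_0$ and $t_1$, with payoffs $0$ and $1$, and all plays that miss both receive one fixed payoff in $[0,1]$.

\begin{corollary}\label{cor:qual}
Theorem~\ref{thm:main} applies to parity and reachability games. For every $\tau\in[0,1]$, the value exists at every configuration, whichever of the two players wins ties, in
\begin{itemize}
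\item reachability games in which every non-target vertex has a path to both targets, and
\item games on directed acyclic graphs with arbitrary payoffs at the leaves.
\end{itemize}
\end{corollary}

The path assumption is the standing assumption for qualitative games in \cite{AIT20}, so the corollary answers the existence question recorded in \cite{AJZ21}. The game of Thm.~\ref{thm:novalue} is also a reachability game, so the assumption cannot be dropped for $\tau=1$.

Values can jump as the ratio varies. As in \cite{AIT20}, we therefore allow an approximation to err in the ratio as well as in the payoff.

\begin{theorem}\label{thm:approx}
There is an algorithm that, given a mean-payoff game, a rational $\tau$, a vertex $v$, and rationals $0<a<b\le1$ and $\eps>0$, outputs a number $c$ with $\up(v,a)-\eps\le c\le\lo(v,b)$.
\end{theorem}

\subsection{Related work}

The closest works are \cite{AJZ21} and \cite{AIT20}. From \cite{AJZ21} we take the asymmetric game, the bidding distributions, and the martingale of ``luck'' used in Sec.~\ref{sec:scc}. The distributions are those of General Lotto games \cite{Har08}, and the use of potentials goes back to \cite{AHC19}. For poorman reachability games, \cite{AIT20} gives an approximation scheme on acyclic graphs and a recurrence for sure winning. After a change of variables, that recurrence is the first term of \eqref{eq:Phi} with $\tau=1$ and $h\ge1/2$. Our proof of Thm.~\ref{thm:thresholds} builds on its use of a random opponent and of geometrically growing extra bids. All-pay Richman games with integer bids on acyclic graphs appear in \cite{MWX15}. Recent work adds player-controlled vertices to first-price games \cite{AHGKM26} and studies bounded-horizon multiplayer games with pure strategies \cite{BGHKMN26}.

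Martin's determinacy theorem \cite{Mar98} does not apply directly, since we have a continuum of actions and discontinuous transitions. Games with these features may have no value \cite{SW57}. For first-price bidding, \cite{MKT18} gives such an example with vertex-dependent tie-breaking. In Thm.~\ref{thm:novalue} the same player wins all ties.

Our main tool is a comparison principle. It borrows the doubling of variables from viscosity solutions \cite{CIL92}, and the device of maximizing first a difference and then one of its terms from uniqueness proofs for infinity-harmonic functions \cite{LeG07,AS10}.

\subsection{Outline}

Sec.~\ref{sec:scc} solves the BSCCs. Sec.~\ref{sec:value} proves Thms.~\ref{thm:main} and~\ref{thm:novalue}, and Sec.~\ref{sec:thresholds} proves Thm.~\ref{thm:thresholds}. Sec.~\ref{sec:qual} proves Cor.~\ref{cor:qual} and Thm.~\ref{thm:approx}.

\section{Warm Up: The Bottom Components}\label{sec:scc}

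We use two standard facts about a strongly-connected weighted graph $S$; see \cite{AHC19,AHI18,AJZ21}. First, $m_S$ is continuous and nondecreasing on $[0,1]$, and $m_S(0)$ and $m_S(1)$ are the least and greatest cycle means. Second, for $p\in(0,1)$ there is a \emph{potential} $\Pot:S\to\mathbb{R}$ with
\begin{equation}\label{eq:pot}
\Pot(v)+m_S(p)=w(v)+p\max_{u\in N(v)}\Pot(u)+(1-p)\min_{u\in N(v)}\Pot(u).
\end{equation}

In the \emph{asymmetric game} on $S$ with rate $W>0$, Max has an account $z>0$. He bids $x\le z$, Min bids any $y\ge0$, and the account becomes $z-x+Wy$.

\begin{lemma}\label{lem:account}
Let $\eps>0$. In each case below, Max has a strategy that never bids more than half of the account and ensures that the account is unbounded or the mean payoff is at least $m_S(p)-\eps$.
\begin{enumerate}[(a)]
\item For $p=p(W)$: almost surely, whoever wins ties.
\item For $W>1$ and $p=1-1/W$: surely, with a pure strategy, whoever wins ties.
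\item For $W<1$ and $p=W$: surely, if he wins ties and sees Min's bid before making his own.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\min\{1,W\}$, $\lambda=q/W$, and $K=(W+1)(\max\Pot-\min\Pot)$. Choose $\alpha>0$ with $\alpha K\le1/2$ and $\lambda\alpha K^2\le\eps$. At a vertex $v$, let $s$ be the difference between the largest and smallest potentials in $N(v)$. Max proposes a successor of largest potential and bids $\alpha sz\xi$, with $\xi\in[0,1]$ specified below.

Put $\eta=\min\{1,y/(\alpha sz)\}$, with $\eta=1$ if $s=0$. Let $\chi$ indicate that Max wins the round, and let primes denote the quantities after it. By \eqref{eq:pot},
\[
w(v)-m_S(p)+\Pot(v')-\Pot(v)\ge s(\chi-p).
\]
Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, we also have $\log z'-\log z\ge\alpha s(W\eta-\xi)-\alpha^2K^2$. Hence
\begin{equation}\label{eq:luck}
w(v)-m_S(p)+\Pot(v')-\Pot(v)+\frac\lambda\alpha(\log z'-\log z)\ \ge\ sL-\eps,
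\qquad L=\chi-p+\lambda(W\eta-\xi).
\end{equation}

In (a), $\xi$ is uniform on $[0,1]$ with probability $q$, and is $0$ otherwise. Given the past and $y$,
\[
\E L\ge q(1-\eta)-p+q\eta-\frac{q^2}{2W}=0 .
\]
The terms $sL$ are bounded, so by the Azuma--Hoeffding inequality and the Borel--Cantelli lemma their averages have nonnegative lower limit almost surely.

In (b), take $\xi=1$. If $\eta<1$, then $L\ge1-p-1/W=0$. If $\eta=1$, then $L\ge-p+(W-1)/W=0$.

In (c), take $\xi=\eta$ if $\eta<1$, which gives $L=(1-W)(1-\eta)\ge 0$. Otherwise take $\xi=0$, which gives $L\ge0$.

Now average \eqref{eq:luck} over the first $n$ rounds. The potentials and logarithms telescope, and the claim follows whenever $z$ is bounded above.
\end{proof}

\begin{proposition}\label{prop:scc}
Consider a mean-payoff game on a strongly-connected graph $S$, and let $\eps>0$.
\begin{enumerate}[(i)]
\item For $r\in(0,1]$, each player can guarantee $\beta_S(r)$ almost surely, up to $\eps$.
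\item For $r\in(0,1)$, Max can guarantee $m_S(\max\{0,1-1/W_\tau(r)\})$ with a pure strategy, up to $\eps$. Min has a reply to each of his pure strategies that holds him to this payoff, up to $\eps$.
\end{enumerate}
Min's guarantees hold for the upper limit of the averages as well.
\end{proposition}

\begin{proof}
Fix $a\in(0,r)$. The quantity $(B-a(B+C))/(1-\tau a)$ is initially positive and is always at most $B\le 1$. In each round it changes by $-x+W_\tau(a)y$. It therefore dominates the account of an asymmetric game with the same initial value and any rate $W\le W_\tau(a)$. That account is bounded, and bids drawn from it are legal. Letting $a\uparrow r$ in Lem.~\ref{lem:account}(a,b) gives Max's guarantees. The one in (ii) is trivial if $W_\tau(r)\le1$.

For $r<1$, exchange the players and negate the weights. Min can use every rate below $W_\tau(1-r)=1/W_\tau(r)$, and $p(1/W)=1-p(W)$. So Lem.~\ref{lem:account}(a,c) gives her guarantees.

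Finally, let $r=1$. If $\tau=1$, no path has payoff above $\beta_S(1)=m_S(1)$. If $\tau<1$, Min bids $0$, moves to a cycle of least mean, and follows it until Max makes a positive bid. The ratio is then below $1$, and she switches to her strategy for a rational ratio between the current one and $1$.
\end{proof}

\section{The Value on General Graphs}\label{sec:value}

Fix a regular payoff. We study one round, prove the comparison principle, and deduce Thm.~\ref{thm:main}(i,ii). The jumps of $F$ need a separate argument.

\subsection{A single round}

Functions in $\cL$ are lower semicontinuous (l.s.c.). It will be useful to evaluate a pair of actions under \emph{both tie rules}, that is, with ties given to Min and with ties given to Max.

\begin{lemma}\label{lem:round}
Let $F\in\cL$.
\begin{enumerate}[(a)]
\item $TF\in\cL$. If $F_k\in\cL$ increase pointwise to $F$, then $TF_k$ increase pointwise to $TF$.
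\item At each $(v,r)$ with $r>0$, Min has a mixed action such that $\E F(v',r')\le TF(v,r)$ against every action of Max with bid $x<r$, under both tie rules.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a simple action $\mu$ of Max, with largest bid $r_0$. For $r>r_0$, let $g_\mu(r,y,u)$ be $\E F(v',r')$ when Min plays $(y,u)$. For a fixed bid $x\le r_0$, the integrand is l.s.c.\ in $(r,y)$ at every point with $y\ne x$. The bid of $\mu$ has no atoms, so $g_\mu$ is l.s.c.\ by Fatou's lemma.

Writing $y=t(1-r)$ with $t\in[0,1]$ shows that $\min_{y,u}g_\mu$ is attained and is l.s.c.\ in $r$. It is nondecreasing in $r$ by \eqref{eq:gap}. Both properties pass to the supremum over $\mu$, so $TF\in\cL$. The rest of (a) follows from monotone convergence, because the minimum over a compact set commutes with increasing limits of l.s.c.\ functions.

For (b) we use Kneser's minimax theorem \cite{Kne52}: if $X$ is convex, $Y$ is compact and convex, and $g:X\times Y\to\mathbb R$ is affine in each argument and l.s.c.\ in the second, then $\sup_X\min_Yg=\min_Y\sup_Xg$. Take for $X$ the simple actions of Max, and for $Y$ all mixed actions of Min with the weak topology. We obtain $\nu\in Y$ that holds every simple action to at most $TF(v,r)$.

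Now fix an action $(x,u)$ with $x<r$. Replace $x$ by a uniform bid on rational intervals that shrink to $x$ from above. Against each $y$, the winner is eventually the one obtained from $x$ with ties given to Max. Fatou's lemma and lower semicontinuity give the bound for this tie rule. If $x>0$, intervals shrinking from below give the bound with ties given to Min.

It remains to treat $x=0$ with ties given to Min. We may assume $\nu(y=0)>0$. The outcome then has the same distribution as when Max wins ties, bids $0$, and draws his successor from $\nu$ conditioned on $y=0$. That case is already covered.
\end{proof}

Dually, let $\cR$ be the set of bounded functions $V\times[0,1)\to\mathbb{R}$ that are nondecreasing and right-continuous in the ratio, and put
\[
T^*H(v,r)=\inf_{\text{simple actions of Min}}\ \ \sup_{\text{actions of Max}}\ \E\,H(v',r').
\]
Ties have probability $0$ in the definitions of $T$ and $T^*$. So Lem.~\ref{lem:round} also holds for $T^*$, with the players exchanged and the inequalities reversed.

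\begin{definition}{\bf (Safe actions).}
A mixed action of Min is \emph{safe} for $F\in\cL$ at $(v,b)$ if $\E F(v',r')\le F(v,b)$ against every action with bid $x<b$, under both tie rules. A mixed action of Max is \emph{safe} for $H\in\cR$ at $(v,a)$ if $\E H(v',r')\ge H(v,a)$ against every action with bid $y<1-a$, under both tie rules.
\end{definition}

By Lem.~\ref{lem:round}, safe actions exist wherever $F\ge TF$, respectively $H\le T^*H$.

\subsection{A comparison principle}

The idea is to play Max's safe action for a smaller ratio against Min's safe action for a larger ratio. At an extremal counterexample this forces both players to bid $0$. Either player can then move the token anywhere for free, so the counterexample spreads to a BSCC.

\begin{lemma}\label{lem:compare}
Let $H\in\cR$ and $F\in\cL$ satisfy $H\le T^*H$ and $F\ge TF$ at transient vertices. If $H(v,a)\le F(v,b)$ for all $0\le a<b\le1$ at every bottom vertex $v$, then the same holds at every vertex.
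\end{lemma}

\begin{proof}
Suppose not. For some $\delta>0$, the upper semicontinuous function $H(v,a)-F(v,b)$ has a positive maximum $D$ on the compact set of triples $(v,a,b)$ with $0\le a$ and $a+\delta\le b\le1$. Among its maximizers, keep those that maximize $H(v,a)$, and call this maximum $c$. Among these, keep those that maximize $b-a$, and call this maximum $\gamma$. Each step maximizes an upper semicontinuous function on a compact set, so the resulting set $\Omega$ is nonempty. Its vertices are transient, since $D>0$. By construction,
\begin{equation}\label{eq:rigid}
H(u,a')\ge c,\quad F(u,b')\le c-D,\quad b'-a'\ge\gamma
\quad\Longrightarrow\quad (u,a',b')\in\Omega\ \text{ and }\ b'-a'=\gamma .
\end{equation}

Fix $(v,a,b)\in\Omega$. Let $\mu$ be any safe action for $H$ at $(v,a)$, and let $\nu$ be any safe action for $F$ at $(v,b)$. Their bids satisfy $x\le a<b$ and $y\le1-b<1-a$, so each action is covered by the other's guarantee. Play them against each other under either tie rule. Let $u$ be the next vertex, $a'=\rho(a,x,y)$, and $b'=\rho(b,x,y)$.

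\medskip\noindent{\bf Claim 1:} Almost surely $(u,a',b')\in\Omega$.

By \eqref{eq:gap}, $b'-a'\ge\gamma$, so $H(u,a')-F(u,b')\le D$. By safety, $\E H(u,a')\ge c$ and $\E F(u,b')\le c-D$. Hence the difference equals $D$ almost surely. The choice of $c$ then gives $H(u,a')\le c$ almost surely, so $H(u,a')=c$ almost surely. Now apply \eqref{eq:rigid}.\hfill$\triangleleft$

\medskip\noindent{\bf Claim 2:} We can choose $\mu$ and $\nu$ so that both bid $0$ almost surely.

If $\tau>0$, this follows from $b'-a'=\gamma$ and \eqref{eq:gap}. Let $\tau=0$, so that $a'=a-x+y$ and $b'=b-x+y$.

Each vertex occurs in at most one triple of $\Omega$. Otherwise the smaller $a'$ together with the larger $b'$ would violate \eqref{eq:rigid}. So, by Claim~1, the next vertex almost surely determines $x-y$.

It follows that one of the two bids is almost surely constant. To see this, draw two independent actions from $\mu$ and two from $\nu$. If neither bid is constant, then with positive probability Max's two bids differ and Min's two bids differ. The highest of the four actions, with ties given to Min, beats both opposing actions. It thus produces the same vertex with two different values of $x-y$, a contradiction.

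Property \eqref{eq:rigid}, Claim~1, and safety are symmetric in the players. We may therefore assume that Max's bid is a constant $x_0$.

Suppose $x_0>1-b$, so Max wins every outcome. At ratio $b$, let him play against $\nu$ with the same successors and a bid $x_1\in(1-b,x_0)$. He still always wins, and the new ratio is $b''=b'+x_0-x_1$. By monotonicity $F(u,b'')\ge c-D$ almost surely, and by the safety of $\nu$ its expectation is at most $c-D$. So equality holds almost surely, and $(u,a',b'')$ violates \eqref{eq:rigid}.

Hence $x_0\le1-b<1-a$. At ratio $a$, Min can match the bid $x_0$, win the tie, and move to any successor without changing the ratio. The safety of $\mu$ gives $H(u,a)\ge c$ for every $u\in N(v)$. Consequently bidding $0$ is safe for Max, and we let $\mu$ do so. Claim~1 now gives $(u,a+y,b+y)\in\Omega$ almost surely. Applying \eqref{eq:rigid} to $(u,a,b+y)$ shows that $y=0$ almost surely.\hfill$\triangleleft$

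\medskip
Take $\mu$ and $\nu$ as in Claim~2, and any $u\in N(v)$. Testing $\mu$ against $(0,u)$ with ties given to Min yields $H(u,a)\ge c$. Testing $\nu$ against $(0,u)$ with ties given to Max yields $F(u,b)\le c-D$. Thus $(u,a,b)\in\Omega$. Repeating this along a path from $v$ to a BSCC puts a bottom vertex in $\Omega$, a contradiction.
\end{proof}

\subsection{The value away from the jumps}

\begin{lemma}\label{lem:dp}
For every mixed action of Max at $(v,r)$, we have $\lo(v,r)\ge\inf\E\,\lo(v',r')$, where the infimum is over Min's actions. For every mixed action of Min, we have $\up(v,r)\le\sup\E\,\up(v',r')$, where the supremum is over Max's actions.
\end{lemma}

\begin{proof}
Let $Q\subseteq[0,1]$ be a countable set containing the rationals and all discontinuities of the monotone functions $\lo(u,\cdot)$. Fix an enumeration of $Q$, and an $\eps$-optimal strategy of Max at each $(u,q)$ with $q\in Q$. After the first round, Max takes the first $q\in Q$ with $q\le r'$ and $\lo(v',q)\ge\lo(v',r')-\eps$. He then follows the strategy for $(v',q)$, scaled to the total budget. This is a Borel strategy, and it achieves the bound up to $2\eps$ because the payoff ignores the first round. Min's case is dual. If both budgets vanish, no scaling is needed: Min chooses the path, exactly as at ratio $0$.
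\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(i,ii)]
Let $F_0$ equal $\beta_S$ on each BSCC $S$, and equal a constant lower bound on the payoff elsewhere. Let $F_{N+1}$ equal $F_0$ at bottom vertices and $TF_N$ at transient ones. This sequence increases. By Lem.~\ref{lem:round}(a), its limit $F$ lies in $\cL$ and solves the equation in (i). Induction with Lem.~\ref{lem:dp} gives $F_N\le\lo$, so $F\le\lo$ on $V\times(0,1]$.

Dually, start from $\beta_S(r+)$ on each BSCC and a constant upper bound elsewhere, and iterate $T^*$. The iterates decrease to some $H\in\cR$ with $H=T^*H$ at transient vertices and $H\ge\up$ on $V\times[0,1)$. By Lem.~\ref{lem:compare},
\begin{equation}\label{eq:sandwich}
\up(v,a)\le H(v,a)\le F(v,b)\le\lo(v,b)\qquad\text{for all }0\le a<b\le1 .
\end{equation}
This proves (ii).

For uniqueness, let $F_1^*$ and $F_2^*$ be two solutions, and put $H^*(v,r)=F_1^*(v,r+)$. Playing simple actions against each other shows that $TF_1^*\le T^*H^*$ for $r\in(0,1)$. Taking right limits gives $H^*\le T^*H^*$ at transient vertices. By Lem.~\ref{lem:compare}, $F_1^*(v,a)\le F_2^*(v,b)$ for $0<a<b$. Left-continuity gives $F_1^*\le F_2^*$, and the reverse inequality is symmetric.
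\end{proof}

\subsection{The value at the jumps}

Since Min wins ties, she can treat a positive bid of Max as a slightly smaller one. This rarely changes the winner, and it gives her the margin that \eqref{eq:sandwich} requires. The remaining difficulty is that Max may keep bidding $0$.

\begin{proof}[Proof of Thm.~\ref{thm:main}(iii)]
Let $\Delta=\up-F\ge0$ on $V\times(0,1]$. We must show that $\Delta=0$.

If $\tau=1$, then $\Delta(v,1)=0$ for every $v$. Indeed, at ratio $1$ a simple action wins and keeps the ratio at $1$. So $F(v,1)=\max_{u\in N(v)}F(u,1)$ at transient vertices, and hence $F(v,1)\ge\beta_S(1)$ for every BSCC $S$ reachable from $v$. By \eqref{eq:star}, no path from $v$ has a larger payoff than $F(v,1)$. Together with regularity, this shows that $\Delta$ vanishes at bottom vertices for every $\tau$.

\medskip\noindent{\bf Claim:} Let $\nu$ be safe for $F$ at $(v,r)$. Against every action with bid $x>0$, we have $\E\,\up(v',r')\le F(v,r)$.

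Let $0\le x'<x$. Lowering the bid to $x'$ strictly increases Max's remaining budget and does not increase Min's. So $\rho(r,x',y)>\rho(r,x,y)$, unless $\tau=1$ and both ratios equal $1$. By \eqref{eq:sandwich} in the first case and by the previous paragraph in the second,
\[
\up\big(u,\rho(r,x,y)\big)\le F\big(u,\rho(r,x',y)\big)\qquad\text{for every }u .
\]
With the same proposed successor, the bids $x$ and $x'$ lead to the same vertex unless $x'\le y<x$. The probability of this event tends to $0$ as $x'\uparrow x$. The claim follows from the safety of $\nu$ against $x'$.\hfill$\triangleleft$

\medskip
Suppose $\Delta\not\equiv0$. For $r<1$, part (ii) bounds $\Delta(v,r)$ by the jump of the bounded monotone function $F(v,\cdot)$ at $r$. So $\Delta$ attains a maximum $D>0$, and does so at finitely many configurations. Let $(v,r)$ be one of them with the largest $r$. The vertex $v$ is transient.

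Let $\nu$ be any safe action at $(v,r)$, and let $(y,u)$ be drawn from $\nu$. By Lem.~\ref{lem:dp} and the claim, the upper value $F(v,r)+D$ is at most what Max obtains against $\nu$ by bidding $0$. Thus
\[
F(v,r)+D\ \le\ \E\,\up\big(u,\rho(r,0,y)\big)\ \le\ F(v,r)+\E\,\Delta\big(u,\rho(r,0,y)\big).
\]
Hence $\Delta(u,\rho(r,0,y))=D$ almost surely. Since $r>0$, we have $\rho(r,0,y)>r$ whenever $y>0$. The choice of $r$ therefore forces
\begin{equation}\label{eq:zero}
y=0\quad\text{and}\quad\Delta(u,r)=D\qquad\text{almost surely}.
\end{equation}
Testing $\nu$ against the bid $0$ with ties given to Max shows that $F(u,r)\le F(v,r)$ for all $u\in N(v)$. Since $\rho(r,x,0)\le r$, every pure action $(0,u)$ is then safe for Min. Applying \eqref{eq:zero} to these actions gives $\Delta(u,r)=D$ for all $u\in N(v)$. Repeating this along a path to a BSCC gives a contradiction.
\end{proof}

\subsection{A poorman game without a value}

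Under poorman bidding, a player who spends everything never receives money again. When \eqref{eq:star} fails, this can turn a round into a contest to name the largest number below the budget.

\begin{proof}[Proof of Thm.~\ref{thm:novalue}]
Take vertices $v,u,t_0,t_1$, edges $v\to t_1$, $v\to u$, and $u\to t_0$, and self-loops at $u$, $t_0$, and $t_1$. The weight of $t_0$ is $0$ and the other weights are $1$. So the payoff is $0$ if $t_0$ is reached and $1$ otherwise.

The only BSCC reachable from $u$ is $\{t_0\}$, so by Thm.~\ref{thm:main} the value at $(u,r)$ is $0$ for all $r<1$. From $(u,1)$, Max can win every round by bidding half of his remaining budget, and so stay at $u$ forever. We start at $(v,1/2)$.

Fix a strategy of Min, and let $y$ be her first bid. Max bids $x<1/2$ and proposes $t_1$. He obtains $1$ if $y<x$. He also obtains $1$ if $y=1/2$, since the ratio then becomes $1$. The probability that $x\le y<1/2$ tends to $0$ as $x\uparrow1/2$. So the upper value is $1$.

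Fix a strategy of Max, and let $q$ be the probability that his first bid $x$ equals $1/2$. Suppose Min bids $1/2$ and proposes $u$. When $x=1/2$ both budgets vanish, and she goes on to $t_0$ by winning the next tie. This holds the payoff to $1-q$. Suppose instead that she bids $y<1/2$ and proposes $u$. When $x\le y$ she reaches $u$ with ratio at most $1/(2-2y)<1$. Letting $y\uparrow1/2$, she holds the payoff arbitrarily close to $q$ or below. So the lower value is at most $1/2$. Max achieves $1/2$ by proposing $t_1$ and bidding $0$ or $1/2$ with equal probability.
\end{proof}

\section{Sure and Almost-Sure Thresholds}\label{sec:thresholds}

We prove Thm.~\ref{thm:thresholds}, treating (i) and (ii) together. The function $\Phi$ is continuous and takes values in $[\ell,h]$, and differentiation shows that it is nondecreasing in both arguments. Let $\theta_0$ take the prescribed values at bottom vertices, the value $1/2$ at exposed transient vertices in case (ii), and the value $0$ elsewhere. Iterating the equations gives functions $\theta_N$ that increase to the least solution $\theta$.

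Note that if $B\le C$, then Min can match every bid of a pure strategy forever. From an exposed vertex she then forces a cycle of mean less than $c$.

\subsection{Max fails below the threshold}

Let $r+\delta<\theta_N(v)$ with $\delta>0$, and put $b=r+\delta$. Call such a configuration \emph{final} if $v$ is bottom or, in case (ii), if $v$ is exposed and $r<1/2$. From a final configuration Min holds the payoff below $c-\eps$, for some $\eps>0$ that depends only on $\delta$ and the game. This follows by matching, or from Prop.~\ref{prop:scc} at the ratio $\theta(v)-\delta$.

If the configuration is not final, then $N\ge1$ and $b<\Phi(\ell,h)$, where $\ell$ and $h$ are the extreme values of $\theta_{N-1}$ on $N(v)$. We claim that every bid $x\le r$ satisfies
\[
\rho(b,x,0)<\ell\qquad\text{or}\qquad\big(x<1-b\ \text{ and }\ \rho(b,x,x)<h\big).
\]
Suppose the first inequality fails, that is, $b\ge\ell+Px$. The second term of \eqref{eq:Phi} gives $b<\ell+P(1-b)$, so $x<1-b$. If also $\rho(b,x,x)\ge h$, then $b\ge h-Ax$. Combining the two lower bounds on $b$ gives $(P+A)b\ge Ph+A\ell$, which contradicts the first term of \eqref{eq:Phi}.

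Let Min choose her bid and her successor uniformly at random. In the first alternative, consider her sufficiently small bids. In the second, consider her bids slightly above $x$, together with a successor attaining $h$. By \eqref{eq:gap}, in both cases $r'+\delta<\theta_{N-1}(v')$ with positive probability. So a final configuration is reached with positive probability within $N$ rounds. Hence Max fails at every ratio below $\theta(v)$.

\subsection{Max succeeds above the threshold}

Let the initial ratio exceed $\theta(v_0)+\delta$, with $\delta>0$. At a vertex $v$, write $\sigma=B+C\le1$ and define the \emph{slack}
\[
z=B-(\theta(v)+\delta)\sigma .
\]
Max keeps the slack positive, which implies $\theta(v)<1$. It suffices for him to reach a bottom vertex or, in case (ii), an unexposed vertex. In the first event he applies Prop.~\ref{prop:scc}. In the second, every continuation has payoff at least $c$.

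Let $v$ be transient, and let $\ell$ and $h$ be the extreme values of $\theta$ on $N(v)$. Then $\theta(v)\ge\Phi(\ell,h)\ge\ell$. Max proposes a successor that attains $\ell$ and, subject to this, is nearest to a BSCC. If $\theta(v)=\ell$, then \eqref{eq:Phi} forces $\ell=h$. So each of his wins either lowers $\theta$, or preserves $\theta$ and lowers the distance to a BSCC. Thus $n=|V|$ consecutive wins reach a bottom vertex.

Define the \emph{base bid} $x_0$ to be $0$ if $\theta(v)\ge h$, and $(\theta(v)-\ell)/P$ otherwise. Then $0\le x_0\le\theta(v)$ and $\theta(v)\ge\ell+Px_0$. From $\theta(v)\ge\Phi(\ell,h)$ we also get
\begin{equation}\label{eq:base}
x_0\ge1-\theta(v)\qquad\text{or}\qquad\theta(v)\ge h-\tau(2h-1)x_0 .
\end{equation}
Max bids $x=\sigma x_0+e$ with an \emph{excess} $0\le e\le z/2$, which is legal. Let $\tilde y=\max\{0,y-\sigma x_0\}$. We use the identities
\[
\sigma'=\sigma-\tau(x+y),\qquad B'-k\sigma'=B-k\sigma-(1-\tau k)x+(\kappa+\tau k)y .
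\]
If Max wins, taking $k=\ell$ gives $z'\ge z-e+(\kappa+\delta\tau)y$. If he loses, then $\tilde y\ge e$ and $\sigma x_0\le C<\sigma(1-\theta(v))$. So the second alternative of \eqref{eq:base} holds, and taking $k=h$ gives
\begin{equation}\label{eq:loss}
z'\ge z-(1-\tau h)e+(\kappa+\tau h+\delta\tau)\tilde y .
\end{equation}
In both cases $z'\ge z-e+W\tilde y$, where $W=\kappa+\delta\tau>0$.

\paragraph{Case (i).}
Consider the strongly-connected graph on $\{0,\dots,n\}$ with edges $i\to\min\{i+1,n\}$ and $i\to0$. Give weight $1$ to $n$ and weight $0$ to the other vertices. Its random-turn value is $p^n$, which is positive for $p>0$.

Max simulates the asymmetric game with rate $W$ on this graph. He starts at vertex $0$ with the initial slack as his account, and chooses $e$ by Lem.~\ref{lem:account}(a) with $\eps<p(W)^n$. The simulated opponent bids $\tilde y$ and always proposes $0$. Once the real play has reached a BSCC, she bids $0$.

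Until then the account is at most the slack, so the slack stays positive and the account stays at most $1$. By the lemma, vertex $n$ is reached almost surely, which requires $n$ consecutive rounds with $e>\tilde y$. Max wins every such round in the real game. So the real play reaches a BSCC almost surely.

\paragraph{Case (ii).}
An exposed vertex has an exposed successor, so $h\ge1/2$ there. By \eqref{eq:loss}, a loss raises the slack by at least $\delta\tau e$, while a win lowers it by at most $e$.

Let $z_0$ be the initial slack and put $\gamma=\delta\tau/4$. Divide the play into phases, each ending with a loss. In round $j\le n$ of a phase, Max uses the excess $e_j=\gamma^{n-j}z_0/4$. If a phase starts with slack at least $z_0$, the slack stays at least $z_0/2$ during it, so $e_j\le z/2$. A phase that ends in round $j$ gains at least
\[
4\gamma e_j-\sum_{i<j}e_i\ \ge\ 2\gamma e_j\ \ge\ 2\gamma e_1 .
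\]
Since $z\le1$, there are only finitely many phases. So the token reaches a bottom or unexposed vertex. This completes the proof of (i) and (ii).

\subsection{Pure strategies under Richman bidding}

We prove (iii) by two inductions on $k$. The total budget is always $1$.

First, if $v\in Z_k$ and $C<2^{-k}$, then Max surely obtains at least $c$. For $k=0$, every path from $v$ has such a payoff. For $k\ge1$, he bids $0$ until the token is at a vertex with a successor in $Z_{k-1}$. If this never happens, the payoff is at least $c$. Otherwise $C$ has not grown, and he bids slightly more than $C$ and moves to $Z_{k-1}$. Min's new budget is below $2^{-(k-1)}$.

Second, if $v\notin Z_k$ and $C>2^{-(k+1)}$, then Min can hold every pure strategy below $c-\eps$, for some $\eps>0$ that does not depend on the strategy. For each such pair $(v,k)$, fix a path from $v$ with payoff less than $c$ that avoids all vertices with a successor in $Z_{k-1}$. She follows this path by matching Max's bids, which leaves the budgets unchanged. If he bids more than $C$, which is impossible for $k=0$, she bids $0$. Her budget then exceeds $2^{-k}$, and the next vertex is outside $Z_{k-1}$.

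The two statements give the formula for $\Ts$.\qed

\section{Qualitative Objectives and Approximation}\label{sec:qual}

\begin{proof}[Proof of Cor.~\ref{cor:qual}]
In a reachability game the payoff is constant on each BSCC, so it is regular. The same holds on an acyclic graph once we put self-loops on the leaves.

For parity we use the reduction of \cite{AJZ21}. In a BSCC $S$, give the vertices of largest priority weight $1$ if that priority is odd and $-1$ if it is even. Give the other vertices weight $0$. In the odd case, $m_S(p)>0$ for $p>0$, so by Prop.~\ref{prop:scc} Max wins almost surely at every $r>0$. In the even case, $m_S(p)<0$ for $p<1$, so Min wins almost surely unless $r=\tau=1$. Thus the payoff is regular, with each $\beta_S$ constant.

In both listed classes, the best payoff of a path from any vertex is attained at a target or leaf reachable from it. So \eqref{eq:star} holds and Thm.~\ref{thm:main}(iii) applies. Both classes are closed under exchanging the players, which covers the other tie rule.
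\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:approx}]
Call $G\in\cL$ \emph{enumerable} if the set of triples $(u,q,c)$, with $q$ and $c$ rational and $G(u,q)>c$, is recursively enumerable. The function $F_0$ from the proof of Thm.~\ref{thm:main} is enumerable, since the values of finite random-turn games are computable.

Suppose $G$ is enumerable and bounded below by the least weight $w_{\min}$. Let $G_k(u,r)$ be the maximum of $w_{\min}$ and the numbers $c$ that occur in a triple $(u,q,c)$ with $q<r$ among the first $k$ triples listed. These are rational step functions in $\cL$, and they increase to $G$ by left-continuity. By Lem.~\ref{lem:round}(a), $TG(u,q)>c$ holds if and only if there are $k$, a rational $c'>c$, and a simple action with rational probabilities that achieves $\E G_k\ge c'$ against every action of Min. For each such choice, this is a first-order statement over the reals, and hence decidable.

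So $TG$ is enumerable, uniformly in $G$. It follows that all $F_N$ are uniformly enumerable, and so is their supremum $F$. Dually, the rational strict upper bounds on $H(v,a)$ can be enumerated.

The algorithm searches for a rational $c$ with $F(v,b)>c$ and $H(v,a)<c+\eps$. By \eqref{eq:sandwich}, such a number exists and has the required property.
\end{proof}

\section{Conclusions}

Strong connectivity is not needed to solve mean-payoff all-pay bidding games. The random-turn values of the BSCCs determine the value through a one-round equation, and the sure and almost-sure guarantees are described by finite systems of equations. The value can fail to exist only under poorman bidding, at countably many ratios, and only when some transient cycle is better for Max, who loses ties, than every BSCC reachable from it.

Two questions remain open. Our comparison principle gives no rate of convergence, so Thm.~\ref{thm:approx} comes with no bound on the running time. Also, at a jump of $F$ in a poorman game that violates \eqref{eq:star}, we bound the lower and upper values but do not determine them in general.

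\end{document}
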